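# Geodesic-Invariant Gravitation and the Acceleration of a Universe without Symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

To say that the Universe accelerates is to compare distances with the readings of clocks. If the gravitational field is identified with the paths of free particles, all metrics with the same unparametrized geodesics describe one field, although their clocks may disagree. An explanation of the acceleration in such a theory has to produce it from the field equations, and it has to show that no geodesic mapping removes it.

Verozub [1, 2] proposed geodesic-invariant equations of gravitation and found that the surface of a homogeneous dust ball can accelerate outward. That result concerns one spherically symmetric solution and the time of the flat background. The solution is the Schwarzschild metric with areal radius $f$, and in proper time a radial particle obeys $d^2f/ds^2=-r_g/2f^2<0$. Nurowski [3] showed that geodesically equivalent Robertson–Walker metrics can have different cosmological constants, so isotropic models do not settle the question either.

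We prove that the vacuum equations of [1] give an acceleration that holds in proper time, needs no symmetry and is gauge invariant. On every closed orientable 3-manifold there is an open set of initial data whose solutions begin at a big bang, decelerate, pass exactly once to acceleration and accelerate from then on. The deceleration parameter tends to a limit $\le -1$. Unless the solution is Robertson–Walker, its geodesics determine the metric up to a constant factor. The precise statement is Theorem 2 in Section 6.

The gauge invariance rests on Theorem 1, a rigidity theorem for non-Einstein solutions. The closest earlier results are the theorem of Petrov and its extension by Kiosak and Matveev [4], which concern Einstein metrics. The generic rigidity of [5] says nothing about solutions of a given field equation.

The existence proof uses methods developed for Einstein–scalar singularities. The orthonormal frame and the interpolation between decaying low norms and growing high norms come from Fournodavlos, Rodnianski and Speck [6]. The scalar field was used as time by Beyer and Oliynyk [7]. Singularity formation from large data is proved in [8, 9], and negative exponential potentials are discussed in [10]. Here one estimate follows large inhomogeneous data through the whole history, with no assumption that the principal expansion rates are distinct. That collapse in one conformal frame can be acceleration in another is known from string cosmology [11].

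## 2. Field Equations outside the Einstein Gauge

We use the signature $(-+++)$ and unit speed of light. All fields are smooth and all manifolds connected. The equations of [1] are

$$B^\alpha_{\beta\gamma;\alpha}-B^\nu_{\beta\mu}B^\mu_{\gamma\nu}=0, \tag{1}$$

where $B$ is the difference of the Thomas symbols of $g$ and of a flat metric $\eta$, and the derivative is that of $\eta$. Put $\sigma=e^\tau=|\det g/\det\eta|^{1/10}$. Since $B$ is trace-free, the left side of (1) is the Ricci tensor of the connection $\Gamma^\alpha_{\beta\gamma}-\delta^\alpha_\beta\tau_{,\gamma}-\delta^\alpha_\gamma\tau_{,\beta}$. Hence (1) is equivalent to

$$\sigma\,\mathrm{Ric}+3\nabla\nabla\sigma=0. \tag{2}$$

This relation between projective and quasi-Einstein geometry is known [12]. Only the volume form of $\eta$ enters. Every solution of (2) with $\sigma>0$ solves (1) in charts where $\sigma^{-5}d\mathrm{vol}_g=d^4x$, so we take (2) as the form of (1) on an arbitrary manifold. The Einstein gauge $Q_\alpha=0$ of [1] is the case of constant $\sigma$.

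The divergence of (2) gives $8\,\mathrm{Ric}(\nabla\sigma)=\sigma\,dR+2R\,d\sigma$. It follows that

$$\mu=|\nabla\sigma|^2+\tfrac1{12}R\sigma^2$$

is constant (the Kim–Kim integral [13]), and that $\sigma\Box\sigma=4|\nabla\sigma|^2-4\mu$. For $\tilde g=\sigma^{-3}g$ these equations become

$$\widetilde{\mathrm{Ric}}=\tfrac32\,d\tau\otimes d\tau-6\mu e^\tau\tilde g,\qquad \tilde\Box\tau=-4\mu e^\tau .$$

This is the Einstein–scalar system with potential $-6\mu e^\tau$, so local existence and geometric uniqueness hold [14].

Let the level sets of $\tau$ be spacelike, with metric $h$, second fundamental form $k$ and $\theta=\operatorname{tr}k$. Write $g=-\nu^{-2}d\tau^2+h$ and $e_0=\nu\partial_\tau$. Let $e_I$ be a Fermi-propagated orthonormal frame on the slices. The normal lines have acceleration $a_I=-e_I\ln\nu$. Equation (2) and the wave equation for $\sigma$ read

$$R_{IJ}=3\nu k_{IJ},\quad R_{0I}=3\nu a_I,\quad R_{00}=-3(e_0\nu+\nu^2),\quad e_0\nu=3\nu^2-\nu\theta+4\mu e^{-2\tau}. \tag{3}$$

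Initial data $(h,k,\nu,\mu)$, with $\nu>0$, are given at $\tau=0$. The Gauss–Codazzi constraints are

$$\operatorname{div}k=d(\theta-3\nu),\qquad {}^3\!R+\theta^2-|k|^2=6\nu\theta-12\nu^2-12\mu e^{-2\tau}. \tag{4}$$

Introduce the normalized variables

$$K=\frac k\nu,\quad \Theta=\operatorname{tr}K,\quad \Omega=\frac{\mu e^{-2\tau}}{\nu^2},\quad E_I=\frac{e_I}\nu,\quad A_I=\frac{a_I}\nu,\quad \Gamma_{IJM}=\frac{h(D_Ie_J,e_M)}\nu,$$

where $D$ is the connection of $h$. Put $\chi=3-\Theta+4\Omega$ and $L=K+\chi\mathbf 1$. We have $R_{IJ}=e_0k_{IJ}+\theta k_{IJ}+{}^3\!R_{IJ}-D_Ia_J-a_Ia_J$ and $[e_0,e_I]=a_Ie_0-k_{IJ}e_J$. Together with (3), these give

$$\partial_\tau K=-4\Omega K+S,\qquad \partial_\tau\Omega=2\Omega(\Theta-4-4\Omega), \tag{5}$$

$$\partial_\tau\ln\nu=\chi,\qquad \partial_\tau E_I=-L_{IJ}E_J, \tag{6}$$

where $\nu^2S_{IJ}=-{}^3\!R_{IJ}+D_Ia_J+a_Ia_J$. The second constraint becomes

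$$12\Omega=-\Theta^2+|K|^2+6\Theta-12-{}^3\!R/\nu^2. \tag{7}$$

Define the local scale factor $a$ by $\dot a/a=H=\theta/3$, where the dot is $e_0$. The deceleration parameter $q=-a\ddot a/\dot a^2$ and the tidal tensor $\mathcal E_{IJ}=g(R(e_I,e_0)e_0,e_J)$ are

$$q=2-\frac9\Theta-\frac{3\operatorname{tr}S}{\Theta^2},\qquad -\frac{\mathcal E}{\nu^2}=K(L-4\Omega\mathbf 1)-\frac{{}^3\mathrm{Ric}}{\nu^2}. \tag{8}$$

Free particles with velocity $e_0$ and small separation $\xi$ have relative acceleration $-\mathcal E\xi$. Thus gravitation is repulsive in every direction where $\mathcal E$ is negative definite.

## 3. Homogeneous Universes

Consider flat homogeneous slices, so that $S=0$. By (5) the matrix $c=K/\Theta$ is constant. Suppose it is positive definite, with eigenvalues $c_i$, and put

$$b=1-\operatorname{tr}c^2\in(0,\tfrac23],\qquad p(x)=12x^2-6x+b .$$

Let $1/\Theta_\pm$ be the roots of $p$. Since $p(\frac13)=p(\frac16)=b-\frac23$, we have $\Theta_-\le3$ and $\Theta_+\ge6$, with equality exactly when $c$ is isotropic. Equations (5) and (7) reduce to

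$$\partial_\tau\Theta=-4\Omega\Theta,\qquad 12\Omega=b(\Theta-\Theta_-)(\Theta_+-\Theta). \tag{9}$$

If $\mu>0$, then $\Theta$ decreases from $\Theta_+$ to $\Theta_-$ as $\tau$ runs over $\mathbb R$. By (8), $q$ decreases from a value $\ge\frac12$ to a value $\le-1$.

We call a positive definite $K$ **admissible** if

$$p(1/\Theta)<0\quad\text{and}\quad p(2c_i/3)<0\quad(i=1,2,3).$$

The first condition means $\Omega>0$. The second means $c_i\Theta_-<\frac32<c_i\Theta_+$. Let $l_i$ be the eigenvalues of $L$. At $\Omega=0$ we have $l_i+l_j-l_m=3-2c_m\Theta$ for distinct $i,j,m$. These combinations are therefore positive at the future end and negative at the past end.

In the isotropic case $X=2-6/\Theta$ obeys $dX/d\ln a=-2X(1-X)$, and $d\ln H/d\ln a=-3X/2$. Therefore

$$H=H_\infty\,(1+a_*^2/a^2)^{3/4}$$

with constants $H_\infty$ and $a_*$. This vacuum solution passes from the dust law $a\propto t^{2/3}$ to de Sitter expansion. The two limits are Brans–Dicke vacua with $\omega=-4/3$ [15].

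This isotropic acceleration is a gauge effect. The metric $-dt^2+a^2dx^2$ has the same geodesics as

$$-\frac{dt^2}{(1+a^2/a_*^2)^2}+\frac{a^2dx^2}{1+a^2/a_*^2}$$

(see [3, 5]). For the second metric $\bar a^{-2}=a^{-2}+a_*^{-2}$ and $\bar H=H=H_\infty(a_*/\bar a)^{3/2}$, so $\bar q=\frac12$ at all times. We must therefore find out which solutions allow such mappings.

## 4. Geodesic Mappings of the Solutions

**Theorem 1.** *Let $(g,\sigma)$ solve (2) on a four-manifold. Suppose that on an open set $O$ the Ricci tensor has a simple eigenvalue with timelike eigenvector, and that no Ricci eigenvalue is constant on an open subset of $O$. Suppose some metric other than a constant multiple of $g$ has the same geodesics. Then near each point of a dense subset of $O$, $g$ is Robertson–Walker and $\sigma$ depends only on its cosmic time.*

*Proof.* A geodesically equivalent metric $\bar g$ defines the self-adjoint tensor $T=|\det\bar g/\det g|^{1/5}\bar g^{-1}g$. It satisfies Sinjukov's equation

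$$\nabla_kT_{ij}=\lambda_ig_{jk}+\lambda_jg_{ik},\qquad \lambda=\tfrac12\operatorname{tr}T,\quad\lambda_i=\nabla_i\lambda, \tag{10}$$

and commutes with Ric [4, Lemma 1]. A solution of (10) is determined by its 2-jet at one point [16], and a scalar solution is constant. Hence $T$ is not scalar on any open set.

On $O$ the tensor $T$ preserves the timelike eigenline of Ric. It is therefore diagonal in an orthonormal frame $e_1,\dots,e_4$, with real eigenvalues $\rho_i$. We multiply the timelike vector by $\sqrt{-1}$, so that $g(e_i,e_j)=\delta_{ij}$. There is no summation convention in this proof. We work on an open dense set where the multiplicities are locally constant and where each function considered vanishes identically or nowhere.

Equation (10) says

$$e_k\rho_i=2\lambda_i\delta_{ik},\qquad (\rho_i-\rho_j)\,g(\nabla_ke_i,e_j)=\lambda_i\delta_{jk}+\lambda_j\delta_{ik}\quad(i\ne j). \tag{11}$$

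In particular, multiple eigenvalues are constant. The Ricci identity for $T$, with three indices equal, shows that $\nabla\nabla\lambda$ is diagonal. If $m_i$ are its entries, the full identity reads

$$(\rho_i-\rho_j)\,g(R(e_k,e_l)e_i,e_j)=(m_i-m_j)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}). \tag{12}$$

If $d\lambda=0$, then $T$ is parallel. Either there is a parallel unit vector, giving the constant Ricci eigenvalue $0$, or $g$ is a product of surfaces and Ric has no simple eigenvalue. Both cases are excluded. We may thus assume $\lambda_1\ne0$, so $\rho_1$ is simple.

*An algebraic identity.* Suppose no multiplicity exceeds two. By (12) the curvature operator is diagonal. Let $\kappa_{ij}$ be the sectional curvatures and $r_j=\sum_{k\ne j}\kappa_{jk}$ the Ricci eigenvalues. Fix $i$ with $\rho_i$ simple, and put $x_j=\rho_j-\rho_i$ and $s_i=e_i\ln\sigma$. Then (12) gives

$$x_j\kappa_{ij}=m_i-m_j,\qquad x_j(\kappa_{jk}-\kappa_{ij})=x_k(\kappa_{jk}-\kappa_{ik}). \tag{13}$$

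For a function $f$ whose Hessian is diagonal with entries $F_j$, the Ricci identity and (11) give

$$e_iF_j-\frac{\lambda_i}{x_j}(F_j-F_i)=-\kappa_{ij}\,e_if\qquad(j\neq i). \tag{14}$$

Taking $f=\lambda$ yields $e_im_j=-2\lambda_i\kappa_{ij}$. The second Bianchi identity reads

$$e_i\kappa_{jk}=\lambda_i\left[\frac{\kappa_{jk}-\kappa_{ik}}{x_j}+\frac{\kappa_{jk}-\kappa_{ij}}{x_k}\right].$$

Using (13) we obtain

$$e_i\kappa_{ij}=\frac{e_im_i+4\lambda_i\kappa_{ij}}{x_j},\qquad e_i\kappa_{jk}=\frac{2\lambda_i(\kappa_{jk}-\kappa_{ik})}{x_j}. \tag{15}$$

Summation gives $x_je_ir_j=e_im_i+4\lambda_i\kappa_{ij}+2\lambda_i(r_j-r_i)$. Now apply (14) to $f=\sigma$, for which $F_j=-\sigma r_j/3$ by (2). The result is

$$\lambda_i(4\kappa_{ij}+r_j-r_i)+s_ix_j(r_j-3\kappa_{ij})=-e_im_i. \tag{16}$$

The right side does not depend on $j$.

*Four simple eigenvalues.* Take $i=1$ and interpolate $\kappa_{1j}=\alpha+\beta x_j+\gamma x_j^2$ at $j=2,3,4$. Put $P=x_2+x_3+x_4$. By (13),

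$$r_j-r_1=x_j\big(2\beta+\gamma(x_j+P)\big).$$

Eliminate $x_j^3$ with the cubic whose roots are $x_2,x_3,x_4$. Up to a term independent of $j$, the left side of (16) becomes

$$\lambda_1\big[(6\beta+\gamma P)x_j+5\gamma x_j^2\big]+s_1(\beta+\gamma P)(Px_j-x_j^2).$$

Both coefficients of this polynomial must vanish. Adding $P$ times the quadratic coefficient to the linear one gives $6\lambda_1(\beta+\gamma P)=0$. Then $\gamma=\beta=0$. By (13) all sectional curvatures agree, which is excluded.

*One double eigenvalue.* Subtract a constant from $T$ so that $\rho_3=\rho_4=0$. Put

$$x=\rho_1,\quad y=\rho_2,\quad u=\kappa_{34}-\kappa_{13},\quad v=\kappa_{34}-\kappa_{23},\quad \delta=\frac{u-v}{y-x}.$$

By (13), $\kappa_{12}=\kappa_{13}+y\delta=\kappa_{23}+x\delta$. Hence

$$r_1=3\kappa_{13}+y\delta,\qquad r_2=3\kappa_{23}+x\delta,\qquad r_3=r_4=3\kappa_{13}+2u-v.$$

If $\delta=0$, Ric has no simple eigenvalue. So $\delta\neq0$. Comparing the two values of $j$ in (16), for $i=1$ and for $i=2$, gives

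$$(\lambda_1-xs_1)v=5\lambda_1y\delta,\qquad(\lambda_2-ys_2)u=5\lambda_2x\delta. \tag{17}$$

Thus $v\ne0$. Put $z=u/v\ne1$ and $\partial_x=e_1/2\lambda_1$. Equations (15)–(17) give

$$\partial_x\kappa_{34}=-\frac ux,\qquad\partial_x\kappa_{23}=\delta,\qquad\partial_x\kappa_{13}=\frac{y\delta(5z-3)}x .$$

It follows that

$$\partial_xz=\frac{y(z-1)(3-4z)}{x(y-x)},\qquad \partial_x\ln\sigma=\frac1{2x}-\frac{5y(z-1)}{2x(y-x)}. \tag{18}$$

Suppose first that $\lambda_2\ne0$. Then (18) also holds with $x\leftrightarrow y$, $z\to1/z$ and $\partial_y=e_2/2\lambda_2$. By (11), $[\partial_x,\partial_y]$ lies in the span of $e_1,e_2$. It annihilates $x$ and $y$, so it vanishes. Differentiating (18), we find

$$\partial_y\partial_x\ln\sigma=\frac{15(z-1)^2}{2(y-x)^2},\qquad \partial_x\partial_y\ln\sigma=\frac{15(z^{-1}-1)^2}{2(y-x)^2}.$$

Hence $z\equiv-1$, which contradicts the first equation of (18).

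Suppose next that $\lambda_2\equiv0$. The case $z\equiv0$ contradicts (18), so (17) gives $s_2=0$. By (11),

$$m_2=-\frac{\lambda_1^2}{y-x},\qquad m_3=\frac{\lambda_1^2}{x},\qquad\text{so}\qquad \kappa_{23}=\frac{\lambda_1^2}{x(y-x)}.$$

The $22$-component of (2) is $r_2=3\lambda_1s_1/(y-x)=3(xs_1/\lambda_1)\kappa_{23}$. With $r_2=3\kappa_{23}+x\delta$ and (17), this becomes $xv=-15y\kappa_{23}$. Applying $\partial_x$ gives $-y\delta=-15y\delta$, again a contradiction.

*A triple eigenvalue.* Normalize it to zero. By (11), $\nabla_1e_1=0$ and $\nabla_je_1=(\lambda_1/\rho_1)e_j$ for $j\ne1$. The factor $\lambda_1/\rho_1$ is constant along $e_1^\perp$, because $\nabla\nabla\lambda$ is diagonal. Hence locally $g=\pm dt^2+a(t)^2\hat h$.

The mixed components of (2) give $\sigma=a\,(f(t)+\varphi)$, with $\varphi$ a function on the fibre. The fibre components are

$$3\,\mathrm{Hess}_{\hat h}\varphi+(f+\varphi)\big[\mathrm{Ric}_{\hat h}\pm(a'^2-aa'')\hat h\big]\pm3aa'f'\,\hat h=0. \tag{19}$$

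The function $a'^2-aa''$ is not constant, since otherwise the Ricci eigenvalue $\mp3a''/a$ would be constant. By (19) this forces $f'\ne0$. The $t$-derivative of the trace-free part of (19) then shows that $\hat h$ has constant curvature. So $\partial_t$ is the simple Ricci eigenvector, and it is timelike. Finally, differentiate the trace of (19) along the fibre. If $d\varphi\ne0$, we again find $a'^2-aa''$ constant. Hence $\varphi$ is constant. ∎

## 5. Evolution of Long-Wavelength Data

Let $\Sigma$ be a closed orientable 3-manifold. It has a global frame $X_a$, which we fix and use to define the $C^k$ norms and the Sobolev norms $\|\cdot\|_N$. Write $E_I=E_I^aX_a$, and put

$$Y=(K,\Omega),\qquad W=(E,\Gamma,A),\qquad s=|\tau|.$$

Smallness of $W$ means that the data vary slowly over a Hubble length. The quantity $Y$ may still change by order one across $\Sigma$. For each $x\in\Sigma$, let $\bar Y(\tau,x)$ be the homogeneous solution (9) with $\bar K(0,x)=K(0,x)$.

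**Proposition.** *Let $\mathcal K$ be a compact set of admissible matrices. There are $N$ and $\beta>0$ such that for every $M$ the following holds for small $\varepsilon$. If data on $\Sigma$ satisfy (4) and*

$$K(x)\in\mathcal K\ \text{ for all }x,\qquad\|Y\|_N\le M,\qquad\|W\|_N\le\varepsilon, \tag{20}$$

*then the solution exists for all $\tau\in\mathbb R$, and*

$$|Y-\bar Y|\lesssim\varepsilon,\qquad \|Y\|_{C^1}\lesssim1,\qquad 0<\Omega\lesssim e^{-s},\qquad\|W\|_{C^2}\lesssim\varepsilon^{1/2}e^{-\beta s}. \tag{21}$$

Implied constants may depend on $\Sigma$, $\mathcal K$ and $M$, but not on $\varepsilon$ or $\tau$.

*Proof.* Both $S$ and ${}^3\mathrm{Ric}/\nu^2$ are bilinear in $W$ and $(W,XW)$. By (7), $|Y-\bar Y|\lesssim\varepsilon^2$ initially. In particular $\mu>0$.

The solutions $\bar Y$ approach their limits uniformly. By Section 3 there are $\beta,\eta\in(0,1)$ and $s_0$, depending only on $\mathcal K$, with the following property. If $|Y-\bar Y|\le\eta$ and $\pm\tau\ge s_0$, then

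$$\pm(l_i+l_j-l_m)\ge3\beta,\qquad \pm2(\Theta-4-4\Omega)\le-1,\qquad\pm2(\Theta-4-8\Omega)\le-1, \tag{22}$$

for distinct $i,j,m$. Adding two inequalities of the first kind gives $\pm l_i\ge3\beta$.

We assume that on an interval containing $0$

$$|Y-\bar Y|\le\eta,\qquad\|Y\|_{C^1}\le B,\qquad\|(wE,\Gamma,A)\|_{C^1}\le1, \tag{23}$$

and improve these bounds. The constants are fixed in the order $N$, $B\ge1$, $w\ge1$, $\varepsilon$.

*Pointwise decay.* Define $\Psi$ by $[E_I,E_J]=\Psi_{IJM}E_M$. Then $[e_I,e_J]=\nu(\Psi_{IJM}-A_I\delta_{JM}+A_J\delta_{IM})e_M$. By Koszul's formula, $\Gamma$ is a constant linear combination of $\Psi$ and $A$. From $A_I=-E_I\ln\nu$ and (6),

$$\begin{aligned}\partial_\tau A_I&=-L_{IJ}A_J-E_I\chi,\\ \partial_\tau\Psi_{IJM}&=-L_{IP}\Psi_{PJM}-L_{JP}\Psi_{IPM}+\Psi_{IJP}L_{PM}+E_JL_{IM}-E_IL_{JM}.\end{aligned}\tag{24}$$

The algebraic operator acting on $\Psi$ is symmetric, with eigenvalues $-(l_I+l_J-l_M)$, $I\neq J$. Equations (5), (6) and (22) give $|E|\lesssim\varepsilon e^{-3\beta s}$ and $0<\Omega\le C_{\mathcal K}e^{-s}$. The source terms in (24) are $O(B|E|)$. Hence

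$$|W|\lesssim\varepsilon e^{-2\beta s}. \tag{25}$$

*A symmetric hyperbolic system.* Put $Z_J=\Gamma_{MJM}+A_J$ and $U=(K,\Omega,\Gamma,Z,wE)$. Write $\simeq$ for equality modulo polynomials of degree at most two in $(K,\Omega,\Gamma,Z)$. The first constraint in (4) gives $E_J\Theta\simeq E_MK_{MJ}$. Also $E_I\Omega=2\Omega A_I$ and ${}^3\!R_{IJ}/\nu^2\simeq E_M\Gamma_{IJM}-E_I\Gamma_{MJM}$. Equations (5) and (24) therefore imply

$$\begin{aligned}\partial_\tau K_{IJ}&\simeq-E_M\Gamma_{(IJ)M}+E_{(I}Z_{J)},\\ \partial_\tau\Gamma_{IJM}&\simeq E_JK_{IM}-E_MK_{IJ},\\ \partial_\tau Z_J&\simeq E_MK_{MJ}.\end{aligned}$$

Contract the right sides with $K_{IJ}$, $\frac12\Gamma_{IJM}$ and $Z_J$. Since $\Gamma_{IJM}=-\Gamma_{IMJ}$, the sum is $-E_M(K_{IJ}\Gamma_{IJM})+E_I(K_{IJ}Z_J)$. Thus

$$\partial_\tau U=w^{-1}(wE_I^a)\,\mathcal A^IX_aU+F(U),$$

where the constant matrices $\mathcal A^I$ are symmetric for the norm $|K|^2+\Omega^2+\frac12|\Gamma|^2+|Z|^2+|wE|^2$. The polynomial $F$ has degree two, vanishes at $0$ and does not depend on $w$.

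*Growth of the high norm.* For a word $X^\alpha$ of length at most $N$ we use the standard Moser estimates [17]:

$$\|X^\alpha(fg)-fX^\alpha g\|_0\le C_N\big(\|f\|_{C^1}\|g\|_{N-1}+\|g\|_{C^0}\|f\|_N\big),$$

$$\|X^\alpha(fg)-fX^\alpha g-gX^\alpha f\|_0\le C_N\big(\|f\|_{C^1}\|g\|_{N-1}+\|g\|_{C^1}\|f\|_{N-1}\big).$$

Apply the first to the transport term and integrate by parts. Apply the second to $F$. This gives

$$\frac d{ds}\|U\|_N\le\big(\Lambda_0+C_Nw^{-1}B\big)\|U\|_N+C_NB\|U\|_{N-1}. \tag{26}$$

Here $\Lambda_0$ bounds $|F'(U)|$ under (23), so it depends only on $\mathcal K$. Choose $w\ge C_NB$. By interpolation, the last term is at most $\|U\|_N+C\|U\|_0$, and $\|U\|_0$ is bounded by (23). We obtain

$$\|U\|_N\lesssim e^{\Lambda s},\qquad \Lambda=\Lambda_0+2,$$

with $\Lambda$ independent of $N$, $M$ and $B$.

Now fix $N\ge8+4\Lambda/\beta$. Sobolev embedding, interpolation and (25) give

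$$\|W\|_{C^2}\lesssim\|W\|_0^{1-4/N}\|W\|_N^{4/N}\lesssim\varepsilon^{1/2}e^{-\beta s},\qquad \|S\|_{C^1}\lesssim\varepsilon e^{-2\beta s}. \tag{27}$$

For small $\varepsilon$ this improves the third bound in (23).

*Comparison with the homogeneous solutions.* Let $(\delta K,\delta\Omega)$ be either $Y-\bar Y$ or $X_aY$. Since (5) is quadratic, we have exactly

$$\partial_\tau\delta K=-4\hat\Omega\,\delta K-4\hat K\,\delta\Omega+\delta S,\qquad \partial_\tau\delta\Omega=2(\hat\Theta-4-8\hat\Omega)\,\delta\Omega+2\hat\Omega\operatorname{tr}\delta K .$$

In the first case $\hat Y=(Y+\bar Y)/2$ and $\delta S=S$. In the second $\hat Y=Y$ and $\delta S=X_aS$. Put $f=|\delta K|+e^{s/2}|\delta\Omega|$. By (22) and the decay of $\hat\Omega$,

$$\frac{df}{ds}\le C_{\mathcal K}e^{-s/2}f+|\delta S| .$$

Gronwall's inequality and (27) give $f\le C_{\mathcal K}'f(0)+O(\varepsilon)$. Thus $|Y-\bar Y|\lesssim\varepsilon$ and $\|Y\|_{C^1}\le C''(1+M)+O(\varepsilon)$, where $C''$ does not depend on $B$ or $w$. Choosing $B=2C''(1+M)$ and then $\varepsilon$ small improves the other two bounds in (23).

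*Continuation.* Inequality (26) holds at every order, so all Sobolev norms stay bounded on bounded intervals. By (6), $\nu$ and $\det E$ stay away from $0$ and $\infty$ there. At a finite endpoint we would therefore obtain smooth data satisfying (4), and local existence would continue the solution. Hence it exists for all $\tau$ and satisfies (21). ∎

## 6. Acceleration as a Gauge-Invariant Property of the Field

**Theorem 2.** *Let data on a closed orientable 3-manifold $\Sigma$ satisfy (4) and (20), with $\varepsilon$ small enough. They determine a globally hyperbolic solution of the geodesic-invariant vacuum equations on $\mathbb R\times\Sigma$, whose slices expand in every direction at all times. It has the following properties.*

1. *All causal curves have finite length to the past of $\Sigma$, and $R_{\alpha\beta}R^{\alpha\beta}\to\infty$ as $\tau\to-\infty$. At early times $\mathcal E$ is positive definite, and $q$ has a past limit $\ge\frac12$.*
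2. *On each normal line $q$ vanishes exactly once. It is positive before that moment and negative afterwards.*
3. *At late times $\mathcal E$ is negative definite. On each normal line $q$ tends to a limit $q_\infty\le-1$, with equality exactly when the limit of $K$ is isotropic. If $q_\infty=-1$, then $H$ tends to a positive constant. Otherwise $a\to\infty$ in finite proper time.*
4. *Unless $h$ has constant curvature and $k$ is a constant multiple of $h$, every metric with the same geodesics as $g$ is a constant multiple of $g$.*

In the last case a gauge transformation can only multiply $g$ and $\sigma$ by constants. The slices, the function $q$ and the signs of $\mathcal E$ are then gauge invariant, and the solution cannot be brought to the Einstein gauge.

*Proof.* By (21), $K$ is uniformly positive definite. By (5) and (27), it converges exponentially and uniformly at both ends. Each limit satisfies (7) with $\Omega={}^3\!R/\nu^2=0$ and is close to the limit of $\bar K$. Section 3 then shows that the past limit of $\Theta$ is $\ge6$. The future limit is $\le3$, with equality exactly when it is isotropic. Together with (8) and (22), this gives the limits of $q$ and the signs of $\mathcal E$.

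At either end, with $\Theta_\infty$ the corresponding limit,

$$\ln\nu=(3-\Theta_\infty)\tau+\mathrm{const}+o(1),\qquad \ln a=\tfrac13\Theta_\infty\tau+\mathrm{const}+o(1).$$

Proper time along a causal curve is at most $\int d\tau/\nu$, with equality on normal lines, and $H=\nu\Theta/3$. This proves the statements about proper time and $H$. By (3), the Ricci endomorphism is

$$3\nu^2\begin{pmatrix}1+\chi&-A^{T}\\A&K\end{pmatrix}. \tag{28}$$

Its square has unbounded trace in the past, since $\nu\to\infty$ and $A\to0$. Statements 1 and 3 follow.

For statement 2, note that $|q-\bar q|\lesssim\varepsilon$, where $\bar q=2-9/\bar\Theta$. Outside a bounded interval of $\tau$, depending only on $\mathcal K$, we have $\bar q\ge\frac14$ in the past and $\bar q\le-\frac14$ in the future. Inside that interval $\|U\|_{C^2}\lesssim1$, and every term of $\partial_\tau S$ contains a factor $W$ or $XW$. Hence

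$$\partial_\tau q=-36\,\Omega/\Theta+O(\varepsilon^{1/2})<0$$

there, and the zero is unique.

For statement 4, let $\tau\to-\infty$. The matrix in (28) tends to $\mathrm{diag}(4-\Theta_\infty,K_\infty)$, where $4-\Theta_\infty\le-2$ and $K_\infty>0$. At early times it therefore has a simple negative eigenvalue, with eigenvector close to $e_0$. It also has a bounded orthonormal eigenframe, and its eigenvalues are bounded away from zero.

By (5), (21) and (24), the $\tau$-derivative of this matrix tends to zero, and so do the rates of change of its eigenvalues. A locally constant Ricci eigenvalue $r$ would give it the eigenvalue $r/3\nu^2$, whose logarithmic derivative is $-2\chi\ge5$. This is impossible at early times. Theorem 1 therefore applies to the early region.

If a nontrivial geodesic mapping exists, then by continuity an early slice has constant curvature, $\nu$ is constant on it, and $k$ is a constant multiple of $h$. These are Robertson–Walker data. By uniqueness the data at $\tau=0$ are of the same kind. ∎

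It remains to show that the hypotheses can be met. The following family of data is explicit.

**Corollary.** *Let $(\Sigma,h_0)$ be any closed orientable Riemannian 3-manifold and let $\mu>0$. Let $k_0$ be any symmetric trace-free, divergence-free tensor with $|k_0|_{h_0}^2\le\mu$, possibly zero. For large $\ell$ put*

$$h=\ell^2h_0,\qquad k=\ell^2k_0+\tfrac13\theta h,\qquad\nu=\tfrac29\theta,\qquad \theta=\Big[\tfrac{27}2\big(12\mu-|k_0|_{h_0}^2+\ell^{-2}R_{h_0}\big)\Big]^{1/2}.$$

*Then Theorem 2 applies to these data and to all nearby solutions of the constraints.*

*Proof.* We have $\operatorname{div}k=\frac13d\theta=d(\theta-3\nu)$. The second constraint reduces to $\frac2{27}\theta^2=12\mu+{}^3\!R-|k_0|_{h_0}^2$. So (4) holds.

Next, $\Theta=\frac92$ lies between $\Theta_-$ and $\Theta_+$. For large $\ell$ we have $\theta^2>144\mu$, so $d=c-\frac13\mathbf 1$ satisfies $|d|\le\frac1{12}$. In terms of the eigenvalues $d_i$ of $d$,

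$$p(2c_i/3)=-\tfrac2{27}-\tfrac49d_i+\tfrac{16}3d_i^2-|d|^2\le-\tfrac2{27}+\tfrac1{27}+\tfrac{13}{432}<0 .$$

Thus $K$ lies in a fixed compact admissible set. In a rescaled $h_0$-orthonormal frame, $Y$ is bounded and $W=O(1/\ell)$ in every Sobolev norm. Hence (20) holds for large $\ell$. It persists under small perturbations if $\mathcal K$ and $M$ are slightly enlarged. ∎

If $h_0$ is not of constant curvature, or if $k_0\ne0$, statement 4 applies to these data and to all nearby ones.

## 7. Conclusion

The geodesic-invariant equations of [1] produce a decelerating era followed by permanent acceleration, without matter or a cosmological term. The scale is set by the integration constant $\mu$. This behaviour is stable, and it occurs for every closed orientable topology and, after rescaling, every initial spatial geometry. In an exactly isotropic flat universe a geodesic mapping removes the acceleration. Within the class considered, any departure from Robertson–Walker geometry fixes the gauge up to a constant and makes the acceleration a property of the field itself.

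These results concern vacuum solutions with long-wavelength data, and dust enters only as test particles. Self-gravitating matter and the comparison with observations are not treated here.
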